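# Kimura's theorem on Betti numbers of chordal graphs by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura characterized the non-vanishing graded Betti numbers of the edge ideal of a chordal graph and determined their values for forests. We give a direct proof. To each independent set we attach one explicit cycle of the independence complex. These cycles span all cycles, by subtracting leading terms. Each nonzero one either bounds a cone or exhibits the required bouquets. The proof uses no exact sequence, no splitting and no induction on the graph. It also gives a closed formula for all graded Betti numbers of every chordal graph.

## 1. Introduction

Let $G$ be a finite simple graph on $V=\{1,\dots,n\}$ and let $K$ be any field. Put $S=K[x_1,\dots,x_n]$ and $I(G)=(x_ux_v: uv\in E(G))$. We write $\beta_{i,k}=\beta_{i,k}(S/I(G))$, and $G_W$ for the subgraph induced on $W\subseteq V$.

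An *induced matching* is a set of disjoint edges, no two of which are joined by an edge of $G$. A *bouquet* is a star subgraph, not necessarily induced, with at least one edge. Its designated centre is its *root*, and its other vertices are its *flowers*.

A family of vertex-disjoint bouquets is *strongly disjoint* if one can choose an edge from each bouquet so that the chosen edges form an induced matching. It has *type* $(i,j)$ if it has $i$ flowers and $j$ roots. Let $n_{i,j}$ be the number of sets $W\subseteq V$ that are the vertex set of a strongly disjoint family of type $(i,j)$. Let $d_G$ be the largest number of flowers in a strongly disjoint family.

**Theorem 1** (Kimura [Ki, Theorems 3.1 and 4.1, Remark 3.2]).

- **(a)** For every graph, $\beta_{i,i+j}\ge n_{i,j}$.
- **(b)** If $G$ is chordal, then $\beta_{i,i+j}\neq0$ if and only if $n_{i,j}\ne0$. In particular, $\operatorname{pd}S/I(G)=d_G$.
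- **(c)** If $G$ is a forest, then $\beta_{i,i+j}=n_{i,j}$.

### Previous proofs

Kimura proves (a) with a Lyubeznik resolution. For (b) and (c) she inducts on the number of edges. This uses the recursion of Hà and Van Tuyl [HV], which rests on Eliahou–Kervaire splittings, and a four-case lemma that transfers bouquets from a subgraph to $G$. Martínez-Bernal and Piza-Morales [MP] prove an analogue of (b) for weakly chordal graphs, with complete bipartite graphs in place of bouquets. They induct along a long exact sequence of Meshulam.

The simplest earlier route I know passes through the independence complex $\operatorname{Ind}G$. Jonsson's cross-cycles [J] give (a). Adamaszek and Stacho [AS] showed that cross-cycles generate the homology when $G$ is chordal, which gives (b). The short way to reach (b) on this route is induction on the splitting

$$\operatorname{Ind}G\simeq \operatorname{Ind}(G-u)\vee\Sigma\operatorname{Ind}(G-N[u]),$$

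or on the corresponding long exact sequence. Here $u$ is a neighbour of a simplicial vertex; see [E], [Ka] and the account in [A]. One then lifts the bouquets from each of the two smaller graphs. Barik, Mondal and Mukherjee [BMM] recently recast the simplicial-vertex recursion in discrete Morse theory. For (c), one can add the theorem of Ehrenborg and Hetyei [EH] that the independence complex of a forest is contractible or homotopy equivalent to a sphere.

### What is new

Those arguments all need a homological tool that compares $G$ with smaller graphs. The new proof of (b) and (c) removes that tool, the induction over subgraphs and the lifting of bouquets. It works in a single chain complex, and the roots of the bouquets appear as the leading face of a cycle. Its only inputs are Hochster's formula and the existence of a perfect elimination ordering, both of which Kimura also uses.

The same argument gives a non-recursive basis of the homology (Theorem 3) and a closed formula for the Betti numbers of all chordal graphs (Corollary 4). To my knowledge, these explicit forms are also new.

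The proof of (a) is Jonsson's argument, included for completeness. Subtracting leading terms is a standard technique, and our basis is in the spirit of the homology facets of Björner and Wachs [BW]. No shellability is used.

## 2. Set-up

Write $N[A]$ for the set $A$ together with all its neighbours. An independent set $F$ is maximal exactly when $N[F]=V$. The faces of $\operatorname{Ind}G$ are the independent sets. Put $h_j(G)=\dim_K\widetilde H_{j-1}(\operatorname{Ind}G;K)$.

We use two textbook results.

**Hochster's formula** [BH, Theorem 5.5.1].
$$\beta_{i,i+j}=\sum_{|W|=i+j}h_j(G_W).$$

**Perfect elimination orderings** [D], [FG]. The vertices of a chordal graph can be numbered so that each vertex, together with its later neighbours, forms a clique.

### Root sets

Call $R$ a *root set* of $G$ if it is a maximal independent set consisting of one endpoint of each edge of some induced matching.

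The set $V$ is the vertex set of a strongly disjoint family of $j$ bouquets if and only if $G$ has a root set of size $j$. Indeed, the roots of such a family form a root set. Conversely, given a root set $R$, attach the other end of each matching edge to its partner in $R$, and attach each remaining vertex to any neighbour in $R$.

Induced subgraphs of chordal graphs are chordal, and those of forests are forests. By Hochster's formula, Theorem 1 therefore follows from these three statements, applied to each $G_W$.

- **(A)** If $G$ has a root set of size $j$, then $h_j(G)\ge1$.
- **(B)** If $G$ is chordal and $h_j(G)\ge1$, then $G$ has a root set of size $j$.
- **(C)** If $G$ is a forest, then $h_j(G)\le1$.

### Chains

We write chains in the exterior algebra over $K$ on $e_1,\dots,e_n$. Products indexed by vertices are taken in increasing order, and $e_F=\prod_{v\in F}e_v$. The boundary map $\partial$ is given by $\partial e_v=1$ and the signed Leibniz rule.

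A *chain* is a linear combination of the $e_F$ with $F$ independent. A *cycle* is a chain killed by $\partial$, and a *boundary* is $\partial$ of a chain. Then $h_j(G)$ is the dimension of the space of cycles of degree $j$ modulo boundaries. Three facts are immediate.

1. Any product of differences $e_u-e_v$ is killed by $\partial$.
2. If $\partial z=0$, then $z=\partial(e_vz)$ for every vertex $v$.
3. A maximal independent set never occurs in a boundary.

## 3. The proof

**Proof of (A).** Let $R$ be a root set with induced matching $\{rs_r:r\in R\}$. The product $\prod_{r\in R}(e_r-e_{s_r})$ is a chain because the matching is induced. It is a cycle by fact 1. Since $R$ occurs in it, it is not a boundary, by fact 3. ∎

From now on $G$ is chordal and $1<\dots<n$ is a perfect elimination ordering.

Fix an independent set $F$. Call a vertex *free* if it has no neighbour in $F$. Thus the free vertices are the members of $F$ and the vertices that can be added to $F$. For free $v$, define

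$$v'=\text{the least vertex outside }N[F\setminus\{v\}].$$

Since $v$ itself lies outside this set, $v'$ exists and $v'\le v$. Put

$$z_F=\prod_{r\in F}(e_r-e_{r'}).$$

**Lemma 2.** For every $A\subseteq F$, the set $A\cup\{v': v\text{ free},\ v\notin A\}$ is independent.

*Proof.* If $v\notin A$, then $v'\notin N[A]$ by definition. So we need only exclude an edge $u'v'$ with $u,v$ free and $u'<v'$.

Suppose there is one. By minimality of $v'$, we have $u'\in N[x]$ for some $x\in F\setminus\{v\}$, and the definition of $u'$ forces $x=u$. As $u'\le u$, both $u$ and $v'$ lie in the clique formed by $u'$ and its later neighbours. Hence $v'\in N[u]\subseteq N[F\setminus\{v\}]$, a contradiction. ∎

A *private neighbour* of $r\in F$ is a vertex whose only neighbour in $F$ is $r$. Call $F$ *special* if it is a maximal independent set and every $r\in F$ has a private neighbour earlier than $r$.

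If $F$ is maximal, the vertices outside $N[F\setminus\{r\}]$ are exactly $r$ and its private neighbours. So a maximal $F$ is special if and only if $r'<r$ for all $r\in F$.

**Theorem 3.** The elements $z_F$, for $F$ special of size $j$, represent a basis of $\widetilde H_{j-1}(\operatorname{Ind}G;K)$.

*Proof.* **Step 1: each $z_F$ is a cycle, and it is a boundary unless $F$ is special.** By Lemma 2, every nonzero term in the expansion of $z_F$ is supported on an independent set. So $z_F$ is a cycle, by fact 1.

If $F$ is not maximal, take a free $v\notin F$. By Lemma 2, $e_{v'}z_F$ is also a chain, and its boundary is $z_F$ by fact 2. If $F$ is maximal but not special, then $r'=r$ for some $r\in F$, and $z_F=0$.

**Step 2: the $z_F$ span all cycles.** Give a set $T$ the weight $\sum_{v\in T}2^v$. Let $z\neq0$ be a cycle of degree $j$, and let $F$ be the heaviest set occurring in it.

For $r\in F$, the term $e_{F\setminus\{r\}}$ must cancel in $\partial z$. So another set $(F\setminus\{r\})\cup\{s\}$, with $s\notin F$, occurs in $z$. This set is independent and lighter than $F$, so $r'\le s<r$.

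It follows that $z_F=e_F+(\text{lighter terms})$. Subtracting a multiple of $z_F$ from $z$ leaves a cycle in which only sets lighter than $F$ occur. Repeating this, we reach zero.

**Step 3: independence.** By Steps 1 and 2, the $z_F$ with $F$ special span the homology. Each of them is $e_F$ plus lighter terms. In a nontrivial linear combination of them, the heaviest index $F$ with nonzero coefficient therefore survives. Since $F$ is maximal, the combination is not a boundary, by fact 3. ∎

**Proof of (B).** By Theorem 3 there is a special set $F$ of size $j$. For $r\in F$, the vertex $r'$ is a private neighbour of $r$. These vertices are pairwise non-adjacent, by Lemma 2 with $A=\emptyset$. So the edges $rr'$ form an induced matching, and $F$ is a root set. ∎

**Proof of (C).** By Theorem 3 it suffices to show that a forest has at most one special set. Suppose $R\neq Q$ are special. Let $r$ be the least vertex lying in just one of them, say in $R$. Let $s<r$ be a private neighbour of $r$ with respect to $R$.

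Since $s\notin R$ and $s<r$, we have $s\notin Q$. So $s$ has a neighbour $q\in Q$. As $q\neq r$ and $s$ is private, $q\notin R$, and hence $q>r$. Thus $r$ and $q$ are distinct later neighbours of $s$, and $s,r,q$ form a triangle. This is impossible in a forest. ∎

This completes the proof of Theorem 1. Only Steps 1 and 2 of Theorem 3 were needed for it.

## 4. Two consequences

### All Betti numbers of a chordal graph

For an independent set $R$ and $r\in R$, let $p_R(r)$ be the number of private neighbours of $r$ that are earlier than $r$. Put

$$a(R)=|N[R]\setminus R|-\sum_{r\in R}p_R(r).$$

**Corollary 4.** For a chordal graph with any perfect elimination ordering, over any field, and for every $j\geq0$,

$$\sum_i\beta_{i,i+j}\,t^i=\sum_{\substack{R\text{ independent}\\|R|=j}}(1+t)^{a(R)}\prod_{r\in R}\Big((1+t)^{p_R(r)}-1\Big).$$

*Proof.* The ordering restricts to a perfect elimination ordering of each $G_W$. By Hochster's formula and Theorem 3, the left side is the sum of $t^{|W\setminus R|}$ over pairs $(R,W)$ with $|R|=j$ and $R$ special in $G_W$.

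An independent set $R$ is special in $G_W$ exactly when $R\subseteq W\subseteq N[R]$ and $W$ contains an earlier private neighbour of each $r\in R$. The sets of earlier private neighbours are pairwise disjoint. So $W\setminus R$ consists of a nonempty subset of each of them, together with any subset of the other $a(R)$ vertices of $N[R]\setminus R$. ∎

For example, take the path $1,2,\dots,7$. A set $R$ contributes exactly when $1\notin R$ and its elements are at least $3$ apart. Each element $r<7$ contributes a factor $t(1+t)$, and the element $7$ contributes $t$. We get $6t+5t^2$ for $j=1$ and $6t^2+9t^3+3t^4$ for $j=2$. This agrees with the Betti table in [Ki, Example 5.4].

### Projective dimension

Kimura's remaining results also follow without induction. Let $d_G'$ be the largest number of flowers in a family of vertex-disjoint bouquets whose roots are independent. Let $\operatorname{bight}I(G)$ be the largest height of a minimal prime of $I(G)$. This is the largest size of a minimal vertex cover.

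**Corollary 5** ([Ki, Theorem 5.3 and Corollary 5.6]). If $G$ is chordal, then
$$\operatorname{pd}S/I(G)=d_G=d'_G=\operatorname{bight}I(G).$$

*Proof.* The following inequalities hold for every graph (compare [KM]):
$$d_G\le d_G'\le\operatorname{bight}I(G)\le\operatorname{pd}S/I(G).$$
The first holds because the roots of a strongly disjoint family are independent. For the second, extend the roots to a maximal independent set. Its complement is a minimal vertex cover containing every flower. For the third, localize at a minimal prime $P$ of $I(G)$. The module $(S/I(G))_P$ has depth zero, so its projective dimension is $\operatorname{ht}P$ by the Auslander–Buchsbaum formula. By Theorem 1(b), the two ends of the chain are equal. ∎
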